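\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Bi-Lipschitz maps of polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unimodular completely solvable Lie groups whose hypercenter is abelian, and we ask by which factors quasi-isometries between them can scale the Haar measure.
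Our first result is that every such factor is the Jacobian of an isomorphism.
Our second result is the bi-Lipschitz classification of the polycyclic groups modelled on these Lie groups.
In particular, there is a polycyclic group of exponential growth and Hirsch length six that is not bi-Lipschitz equivalent to any of its proper subgroups of finite index.
The first result answers a question of Genevois and Tessera for this class. We also show that the answer is negative for general unimodular solvable Lie groups.
The proof combines a recent theorem on heights of quasi-isometries with the Mautner phenomenon and an averaging argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{triangulable group} we mean a connected, simply connected Lie group whose adjoint representation is upper triangular in some real basis. Such groups are also called completely solvable. Each of them is given a left-invariant Riemannian distance and a Haar measure. The \emph{hypercenter} is the last term of the upper central series.

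Following \cite{GT}, a Borel quasi-isometry $f\colon(X,\mu)\to(X',\mu')$ is \emph{quasi-$\kappa$-to-one} if there is a constant $R$ such that
\[
|\kappa\,\mu'(S)-\mu(f^{-1}S)|\le R\,\mu'(\partial_2S)
\]
for every bounded union $S$ of closed unit balls. Here $\partial_2S$ is the set of points within distance $2$ of both $S$ and its complement. Our main result is the following.

\begin{thm}\label{main}
Let $(G,\mu)$ and $(G',\mu')$ be unimodular triangulable groups, and assume that the hypercenter of $G$ is abelian. If there is a quasi-$\kappa$-to-one quasi-isometry $G\to G'$, then there is a Lie group isomorphism $\Phi\colon G\to G'$ with $\Phi_*\mu=\kappa\mu'$.
\end{thm}

We call a unimodular triangulable group $(G,\mu)$ a \emph{model} of a finitely generated group $\Gamma$ if there is a quasi-one-to-one quasi-isometry $\Gamma\to(G,\mu)$. Every virtually polycyclic group has a model, see Section~\ref{sec:proof}. If $\Gamma$ is a lattice in $G$, one takes the Haar measure that gives $\Gamma$ covolume one.

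\begin{thm}\label{bilip}
Let $\Gamma$ and $\Gamma'$ be virtually polycyclic groups with models $(G,\mu)$ and $(G',\mu')$, and assume that the hypercenter of $G$ is abelian. Then $\Gamma$ and $\Gamma'$ are bi-Lipschitz equivalent if and only if there is an isomorphism $G\to G'$ that sends $\mu$ to $\mu'$.
\end{thm}

The \emph{scaling group} $\Sc(G)$ consists of the numbers $\kappa$ for which $G$ has a quasi-$\kappa$-to-one self-quasi-isometry. Automorphisms contribute a subgroup $\Sc_{\rm Aut}(G)$. For $G$ as in Theorem~\ref{main} we obtain two consequences.
\begin{itemize}
\item[(i)] One has $\Sc(G)=\Sc_{\rm Aut}(G)$. This group is trivial if all derivations of the Lie algebra have trace zero, and it is $\R_{>0}$ otherwise.
\item[(ii)] In the first case, two lattices of $G$ are bi-Lipschitz equivalent exactly when their covolumes agree. In the second case, all lattices of $G$ are bi-Lipschitz equivalent.
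\end{itemize}
Both cases occur. In Section~\ref{sec:examples} we give a six-dimensional group of the first kind that has exponential growth, trivial center, and lattices.

Gromov asked when quasi-isometric spaces are bi-Lipschitz equivalent \cite[\S1.A$'$]{Gromov}. For non-amenable groups this is always the case \cite{Whyte}. The first counterexamples among finitely generated groups were lamplighter groups \cite{Dymarz}, and finitely presented ones followed in \cite{DPT}. Recently Burago, using a construction proposed with Ivanov, found an eight-dimensional nilpotent Lie group with lattices that are not bi-Lipschitz equivalent \cite{Burago}. His obstruction is a computation in the cohomology ring of that group. For polycyclic groups of exponential growth, the earlier results that we know give $\Sc=\R_{>0}$ by exhibiting automorphisms, as is done for $\mathrm{Sol}$ in \cite{GT}.

Genevois and Tessera asked whether $\Sc(G)=\Sc_{\rm Aut}(G)$ for all simply connected nilpotent Lie groups, and for all simply connected unimodular solvable Lie groups \cite[Question~7.4]{GT}. The latter statement is false: Section~\ref{sec:examples} contains a counterexample, which also shows that triangulability cannot be dropped from Theorem~\ref{main}. We do not know whether the assumption on the hypercenter is needed. In particular, we prove nothing about non-abelian nilpotent groups.

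If one forgets the measures, the proof shows that quasi-isometric groups in our class are isomorphic. This is a case of a conjecture of Cornulier \cite{Cornulier}; for earlier cases see \cite{FM,EFW,Peng}. To compare the measures one needs more, namely an isomorphism that is built from the given map without loss of volume.

We now describe the argument and the plan of the paper. The one deep input is the bounded height theorem of the preprint \cite{OAI}, recalled as Theorem~\ref{height}. In Section~\ref{sec:flats} we deduce from it, by a shadowing argument in the manner of \cite{FM}, that a quasi-isometry sends cosets of a Cartan subgroup close to such cosets.

A map between groups is affine once it conjugates the left translations onto the left translations. This criterion is used for isometries in \cite{KL}, and we reach it one normal subgroup at a time. In Section~\ref{sec:direction} we find the first normal subgroup. As in \cite{Pansu}, the map is differentiable along a slowest direction. We pass to a limit of translates of the map, in the spirit of \cite{Shalom}, that is linear in this direction. The Mautner phenomenon \cite{Moore} then carries the linearity to a one-dimensional ideal.

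In Section~\ref{sec:affine} we enlarge the normal subgroup. What prevents equivariance is a shear with values in an abelian normal subgroup. We remove it by averaging; amenability plays a similar role for groups of boundary maps in \cite{DFX}. Neither limits nor shears lose volume, and Theorem~\ref{main} follows.

\section{Quasi-isometries and flats}\label{sec:flats}

\subsection{Triangulable groups}

We use the following standard facts, see \cite[Section~4.D]{CT} and \cite[Section~2]{OAI}. The exponential map of a triangulable group is a diffeomorphism. Connected subgroups are closed and triangulable, and quotients by connected normal subgroups are triangulable. There are no non-trivial compact subgroups. A connected group of real triangular matrices is closed and triangulable. Hence a continuous homomorphism between triangulable groups has connected kernel, and it is proper if it is injective. Every non-zero ideal contains a one-dimensional ideal.

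\begin{lemma}\label{bounded}
Let $P$ be a triangulable group.
\begin{enumerate}
\item If $L,Q$ are connected subgroups and $L\subseteq QM$ with $M$ compact, then $L\subseteq Q$. In particular, two continuous homomorphisms from a connected Lie group to $P$ that are at bounded distance are equal.
\item Let $P$ act on a real vector space by triangular matrices. Then a bounded orbit is a point, and every non-empty compact invariant subset of the projective space contains a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ be a one-dimensional connected normal subgroup. By induction in $P/Z$ we have $L\subseteq QZ$. If $Z\not\subseteq Q$, then $QZ$ acts on $Q\backslash QZ\cong\R$ by increasing affine maps. The $L$-orbit of the base point is bounded, so it is a point. For the last assertion, take for $Q$ the diagonal of $P\times P$.

(2) Let $B$ be an operator with real spectrum. If $e^{tB}v$ is bounded for $t\in\R$, then it is constant. For any $v\neq0$, the line through $e^{tB}v$ converges to a fixed line as $t\to\infty$. Apply the latter fact successively along a full flag of ideals.
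\end{proof}

The \emph{weights} of $G$ are the homomorphisms $G\to\R$ that integrate the diagonal entries of $\ad$. They vanish on abelian connected normal subgroups. Fix a Cartan subalgebra $\mf c$, with nilpotent subgroup $C$, and decompose $\g$ into generalized weight spaces:
\[
\g=\mf c\oplus\mf v,\qquad \mf v=\bigoplus_{\alpha\ne0}\g_\alpha,\qquad[\g_\alpha,\g_\beta]\subseteq\g_{\alpha+\beta}.
\]
The space $\mf v$ generates a nilpotent ideal $\mf e\subseteq[\g,\g]$. The map $(v,c)\mapsto e^vc$ is a diffeomorphism $\mf v\times C\to G$.

We call the cosets $xC$ \emph{flats}, and we identify the space of flats $Y=G/C$ with $\mf v$. Then $C$ acts on $Y$ through $\Ad$, and the map $\mf e\to Y$, $w\mapsto e^wC$, is polynomial. Write $|c|_C$ for the length of $c$ in the intrinsic distance of $C$. There is a constant $R$ such that, for $c\in C$, $x\in G$ and $y\in Y$,
\begin{gather}
\|\Ad(c)|_{\g_\alpha}\|\le R\,e^{\alpha(c)}(1+|c|_C)^R,\label{adc}\\
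d(x,y)\le|x^{-1}y|\le R\,e^{R\,d(x,y)}.\label{dist}
\end{gather}
The first estimate holds because $e^{-\alpha}\Ad$ is a unipotent representation of $C$ on $\g_\alpha$. For the second, write an element of length $r$ as a product of $O(r+1)$ bounded elements $e^vc$, and move the factors $c$ to the right.

Let $H$ be the kernel of the action of $G$ on $Y$, that is, the kernel of $C\to\GL(\mf v)$. It contains the center, and $G$ acts unipotently on its Lie algebra $\mf h$. The group $G/H$ acts faithfully on its own space of flats, so it has trivial center. Thus $H$ is the hypercenter. If $G$ is unimodular, so is $G/H$. For a second group $G'$ we use the same letters with primes.

\subsection{Heights and limits}

We write $a\approx b$ if the distance between $a$ and $b$ is bounded independently of all the variables. Maps need not be measurable unless this is stated.

\begin{definition}
A quasi-isometry $f\colon G\to G'$ between triangulable groups is \emph{height-respecting} if for each weight $\alpha'$ of $G'$ the function $\alpha'\circ f$ is at bounded distance from a homomorphism, and the same holds for a coarse inverse of $f$.
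\end{definition}

Collecting the weights and these homomorphisms, we get surjective homomorphisms $\chi\colon G\to W$ and $\chi'\colon G'\to W$ onto one vector space, with $\chi'\circ f\approx\chi$. We call their values \emph{heights}. The weights of both groups become linear forms on $W$.

\begin{thm}[{\cite[Uniform bounded height theorem]{OAI}}]\label{height}
Let $G$ be a unimodular triangulable group, and let $\pi$ be the quotient map by the common kernel of its weights. For every self-quasi-isometry $F$ of $G$ there is a linear map $B$ such that $\pi\circ F\approx B\circ\pi$.
\end{thm}

Apply this to the map $(x,x')\mapsto(f^{-1}(x'),f(x))$ of $G\times G'$, where $f^{-1}$ is a coarse inverse. It shows that every quasi-isometry $f$ between unimodular triangulable groups is height-respecting.

\begin{remark}\label{stable}
Suppose that a height-respecting $f$ descends, up to bounded error, to a quasi-isometry $G/A\to G'/A'$, where $A,A'$ are connected and normal. The induced map is height-respecting, because a homomorphism that is bounded on $A$ vanishes on it. If $A,A'$ are abelian, then for the same reason $\chi$ kills $A$ and $\chi'$ kills $A'$. So in this case every quasi-isometry $F$ with $F(x)\in A'f(x)$ is height-respecting.
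\end{remark}

The \emph{translates} of $f$ are the maps $f_x=f(x)^{-1}f(x\,\cdot)$. We denote by $\Omega(f)$ the set of their pointwise limits along ultrafilters on $G$. These limits are quasi-isometries with uniform constants, they fix the identity, and they are height-respecting if $f$ is. If $f_\infty\in\Omega(f)$, then $\Omega(f_\infty)\subseteq\Omega(f)$. Changing $f$ by a bounded amount changes each limit by a bounded amount.

Being solvable, $G$ is amenable as an abstract group. Fix a right-invariant mean $m$ on all bounded functions on $G$.

\begin{remark}\label{ultra}
Let $q_i\ge0$ be any family of bounded functions with $m(q_i)=0$. Each set $\{x:q_i(xg)<\varepsilon\}$ has mean one. Hence there is an ultrafilter along which $q_i(xg)\to0$ for all $i$ and all $g\in G$.
\end{remark}

\subsection{Preservation of flats}

\begin{prop}\label{flats}
Let $f\colon G\to G'$ be a height-respecting quasi-isometry.
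\begin{enumerate}
\item There is a unique bijection $\varphi\colon Y\to Y'$ such that the Hausdorff distance between $f(y)$ and $\varphi(y)$ is bounded independently of $y$.
\item The map $f$ descends to a quasi-isometry $G/H\to G'/H'$.
\item If $H'$ is trivial and $\varphi\circ g=g'\circ\varphi$, with $g\in G$ and $g'\in G'$, then $f(gx)\approx g'f(x)$, uniformly in $x$, $g$ and $g'$.
\end{enumerate}
\end{prop}

We begin with a shadowing property.

\begin{lemma}\label{shadow}
Let $(x_n)_{n\in\Z}$ be a sequence in a triangulable group with $d(x_n,x_{n+1})\le R$. Suppose that for each non-zero weight $\beta$ there is a number $s_\beta\ne0$ with $|\beta(x_n)-\beta(x_0)-ns_\beta|\le R$. Then some flat $y$ satisfies $d(x_n,y)\le R_1$ for all $n$, where $R_1$ depends only on the group, on $R$ and on the $s_\beta$. For every other flat $y_1$, the distance $d(x_n,y_1)$ is not $o(|n|)$.
\end{lemma}

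\begin{proof}[Proof of Lemma~\ref{shadow}]
Let $\R z$ be a one-dimensional ideal, of weight $\gamma$. By induction in the quotient and a left translation, we may assume $x_n\in e^{\R z}C$. If $\gamma=0$, then $z\in\mf c$ and we are done. Otherwise write $x_n=e^{U_nz}c_n$. Bounded increments give $|U_{n+1}-U_n|=O(e^{\gamma(c_n)})$. Since $\gamma(c_n)$ is an affine function of $n$ up to bounded error, $U_n$ has a limit $U$ in the direction in which $\gamma(c_n)\to-\infty$. Moreover $|U_n-U|=O(e^{\gamma(c_n)})$ for all $n$. Thus $x_n\approx e^{Uz}c_n$.

For the last assertion we may assume $y=C$ and $x_n\in C$, so that $|x_n|_C=O(|n|)$. If $y_1=e^vC$ with $v\ne0$, then by \eqref{adc} the vector $\Ad(x_n)^{-1}v$ grows exponentially as $n\to+\infty$ or as $n\to-\infty$. Conclude by \eqref{dist}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flats}]
Choose $a\in\mf c$ such that no non-zero weight of $G$ or $G'$ vanishes at its height. For $x\in G$, the sequence $f(xe^{na})$ stays uniformly close to one flat. For $c\in C$ we have $d(xe^{na},xce^{na})=o(|n|)$. Indeed, the coordinates of $e^{-na}ce^{na}$ in the $j$-th layer of the lower central series of $C$ are $O(|n|^{j-1})$. So the flat depends only on $xC$, and we call it $\varphi(xC)$. The same construction for a coarse inverse gives the inverse of $\varphi$, by the uniqueness in Lemma~\ref{shadow}. This proves (1).

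Suppose $\varphi\circ g=g'\circ\varphi$. The points $x_1=f(x)$ and $x_2=g'^{-1}f(gx)$ are both close to $\varphi(xC)$, so up to bounded errors $x_2=x_1c$ with $c\in C'$. A flat $y'$ is close to $x_1$ if and only if $\varphi^{-1}(y')$ is close to $x$, and the same is true for $x_2$. By \eqref{dist}, the operators $\Ad(c)^{\pm1}$ are bounded on $\mf v'$. Since $C'/H'\to\GL(\mf v')$ is proper, $c$ is bounded modulo $H'$. This gives (3). Taking $g\in H$ and $g'=1$, and arguing likewise for the inverse, we get (2).
\end{proof}

\section{A first affine direction}\label{sec:direction}

This section is devoted to the following statement.

\begin{prop}\label{key}
Let $f\colon G\to G'$ be a height-respecting quasi-isometry between non-trivial triangulable groups with trivial center. There are $f_\infty\in\Omega(f)$ and one-dimensional ideals $\R z\subseteq\g$ and $\R Z\subseteq\g'$ such that
\[
f_\infty(e^{\tau z}x)\approx e^{\tau Z}f_\infty(x),\qquad\tau\in\R,\ x\in G.
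\]
\end{prop}

After a bounded change we assume that $f(xC)\subseteq\varphi(xC)$ for all $x$ and that $\chi'\circ f=\chi$. Both properties pass to $\Omega(f)$. Since $C'$ is closed, the restrictions of $f$ to flats are uniformly coarsely Lipschitz for the intrinsic distances.

\subsection{Displacement along an eigenvector}

Call $X\in\g_\alpha\setminus\{0\}$, with $\alpha\ne0$, an \emph{eigenvector} if $\Ad(c)X=e^{\alpha(c)}X$ for all $c\in C$. Every non-zero weight has one. Define $w_X(x,t)\in\mf v'$ by
\[
f(xe^{tX})\in f(x)\,e^{w_X(x,t)}C'.
\]
For a limit of translates, the corresponding function is the limit of the translates of $w_X$.

\begin{lemma}\label{disp}
Let $X\in\g_\alpha$ be an eigenvector, and put $w=w_X$.
\begin{enumerate}
\item There is $R$ such that $|\Ad(c')^{-1}w(x,t)|\le R$ whenever $c'\in C'$ and $\alpha(c')\ge\log|t|$.
\item The vector $w(x,t)$ lies in $\bigoplus_{s>0}\g'_{s\alpha}$, and it is fixed by every $c'\in C'$ with $\alpha(c')=0$.
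\item One has $e^{w(x,t+s)}=e^{w(x,t)}e^{w(xe^{tX},s)}$.
\item For fixed $t$, we have $\sup_x|w(xg,t)-w(x,t)|\to0$ as $g\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $c\in C$ with $f(xc)\approx f(x)c'$. Then $\alpha(c)\ge\log|t|-O(1)$, so the flat $xe^{tX}C=xc\exp(te^{-\alpha(c)}X)C$ is close to $xc$. Its image is therefore close to $f(x)c'$, and \eqref{dist} applies.

(2) If $\beta\neq0$ is not a positive multiple of $\alpha$, there is $b\in\mf c'$ with $\alpha(b)\ge0>\beta(b)$. Applying (1) along the ray of $b$ shows that the $\beta$-component of $w$ vanishes. If $\alpha(b)=0$, then $b$ acts nilpotently on the remaining weight spaces. By (1) the polynomial $s\mapsto e^{s\ad b}w$ is bounded, hence constant.

(3) We have $f(xe^{tX})=f(x)e^{w(x,t)}c'$ with $c'$ of height zero, and $c'$ fixes all values of $w$. So the identity holds modulo $C'$. Both sides lie in the subgroup with Lie algebra $\bigoplus_{s>0}\g'_{s\alpha}$, which injects into $Y'$.

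(4) We first claim that $|f(x)^{-1}\varphi(y)|\to0$ uniformly as $|x^{-1}y|\to0$. Take $a$ as in the proof of Proposition~\ref{flats}. If $|x^{-1}y|$ is small enough in terms of $n$, then $y$ passes within distance $1$ of both points $xe^{\pm na}$. Hence $\Ad(c'_\pm)^{-1}(f(x)^{-1}\varphi(y))$ is bounded, where $c'_\pm=f(x)^{-1}f(xe^{\pm na})$. These elements have heights $\pm n\chi(a)$ and length $O(n)$ in $C'$. By \eqref{adc}, each weight component of $f(x)^{-1}\varphi(y)$ is exponentially small in $n$. The claim follows.

By the claim, as $g\to1$ we can write $f(xg)=f(x)e^\eta c_1c_0$ with $\eta\in\mf v'$ and $c_0,c_1\in C'$, where $\eta\to0$ and $c_1\to1$ uniformly, and $c_0$ has height zero. Using (2),
\[
e^{w(xg,t)}C'=c_1^{-1}e^{-\eta}f(x)^{-1}\varphi(xge^{tX}C).
\]
By the claim at the point $xe^{tX}$, the right side is uniformly close to $e^{w(x,t)}C'$.
\end{proof}

\subsection{The slowest direction}

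\begin{lemma}\label{slow}
After replacing $f$ by an element of $\Omega(f)$, there is an eigenvector $X$ with $w_X(x,t)=tX'(x)$ for all $x$ and $t$, for some function $X'\colon G\to\mf v'$.
\end{lemma}

\begin{proof}
Let $X\in\g_\alpha$ be any eigenvector, and fix $b\in\mf c'$ with $\alpha(b)=1$. Apply Lemma~\ref{disp}(1) with $c'=e^{(\log|t|)b}$. It shows that the component of $w=w_X$ in $\g'_{s\alpha}$ is $O(|t|^s(1+|\log|t||)^{R})$, uniformly in $x$.

If $G'$ had no weight $s\alpha$ with $0<s\le1$, we would get $w=o(t)$ as $t\to0$. By Lemma~\ref{disp}(3) this would force $w=0$, against the injectivity of $\varphi$. The same applies to the inverse map. So on each ray the two groups have the same smallest weight. From now on $\alpha$ is such a smallest weight.

Let $p$ be the component of $w$ in $\g'_\alpha$. Then $w=p+o(t)$ uniformly as $t\to0$, and
\begin{equation}\label{add}
p(x,t+s)=p(x,t)+p(xe^{tX},s).
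\end{equation}
Let $\delta$ be the nilpotent operator $\ad b-1$ on $\g'_\alpha$. For $t>0$ we have $|e^{-(\log t)\delta}p(x,t)|\le Rt$. Cutting $[0,t]$ into $n$ equal parts and using \eqref{add}, we get
\[
|e^{-(\log(t/n))\delta}p(x,t)|\le Rt\qquad\text{for all }n.
\]
A bounded polynomial in $\log n$ is constant, so $\delta p=0$. Together with Lemma~\ref{disp}(2), this shows that $C'$ acts on the values of $p$ by the scalar $e^\alpha$. Therefore
\[
p(xc,t)=e^{-\alpha(c)}p(x,e^{\alpha(c)}t),\qquad c\in C.
\]

By invariance of the mean, $m(|p(\cdot,t)|^2)=\sigma t^2$ for some constant $\sigma$ and all $t>0$. Squaring \eqref{add} gives $m\langle p(\cdot,t),p(\cdot\,e^{tX},s)\rangle=\sigma st$ for $s,t>0$. Hence
\[
m\Bigl(\bigl|p(\cdot,t)/t-p(\cdot\,e^{tX},s)/s\bigr|^2\Bigr)=0.
\]
By Remark~\ref{ultra}, after passing to a limit of translates, the expression inside the mean vanishes identically. Then $p(x,t)=tX'(x)$ with $X'(xe^{tX})=X'(x)$. By Lemma~\ref{disp}(3), the curve $t\mapsto e^{w(x,t)}$ has constant left logarithmic derivative $X'(x)$.
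\end{proof}

\subsection{Proof of Proposition~\ref{key}}

We use the Mautner phenomenon in the following form \cite[Theorem~1.1]{Moore}. Consider a strongly continuous unitary representation of a connected Lie group, and a vector fixed by $e^{\R X}$. Then the vector is fixed by the normal subgroup whose Lie algebra is the smallest ideal $\mf m$ for which $\Ad(e^{\R X})$ is relatively compact in $\GL(\g/\mf m)$.

Take $f$ and $X$ as in Lemma~\ref{slow}. Since $\ad X$ is nilpotent, $X$ is central modulo $\mf m$. Since $X$ has non-zero weight, $X\in\mf m$. Choose a one-dimensional ideal $\R z\subseteq\mf m$. Its weight $\gamma$ is non-zero because $G$ has trivial center. Thus $z$ is an eigenvector, and it commutes with $X\in[\g,\g]$. Put $D=w_z$.

Computing $\varphi(xe^{tX}e^{\tau z}C)$ in two ways, with the help of Lemma~\ref{disp}(2), we find
\[
e^{D(xe^{tX},\tau)}C'=e^{-tX'(x)}\,e^{D(x,\tau)}\,e^{tX'(xe^{\tau z})}C'.
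\]
As a function of $t$, the left side is bounded in $Y'$ and the right side is polynomial. So $D(xe^{tX},\tau)=D(x,\tau)$.

Right translations act on the bounded functions that are uniformly continuous in the sense of Lemma~\ref{disp}(4). With the scalar product given by $m$, this action induces a strongly continuous unitary representation. The coordinates of $D(\cdot,\tau)$ are fixed by $e^{\R X}$, hence by $e^{\R z}$. By Remark~\ref{ultra}, after a further limit of translates we have $D(xe^{\sigma z},\tau)=D(x,\tau)$ for all $x,\sigma,\tau$. Lemma~\ref{disp}(3) now gives $D(x,\tau)=\tau Z'(x)$, where $Z'$ is a bounded function. Setting $Z_x=e^{-\gamma(x)}\Ad(f(x))Z'(x)\in\mf e'$, we get
\begin{equation}\label{Zx}
\varphi(e^{\tau z}xC)=e^{\tau Z_x}\varphi(xC),\qquad f(e^{\tau z}x)=e^{\tau Z_x}f(x)c_\tau,
\end{equation}
where $c_\tau\in C'$ has height zero.

We show that $Z_x$ does not depend on $x$. Fix $x$. For large $\tau$ write $e^{\tau z}x=xce^zc^{-1}$, with $c\in C$ and $|c|_C=O(\log\tau)$. Following $f$ along the three factors $c$, $e^z$, $c^{-1}$ shows that $|c_\tau|_{C'}=O(\log\tau)$. Let $y=x_1C$ be any flat. The distance from $e^{\tau z}x$ to $e^{\tau z}y$ does not depend on $\tau$. By \eqref{Zx}, the point
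\[
c_\tau^{-1}\cdot f(x)^{-1}e^{-\tau Z_x}e^{\tau Z_{x_1}}\varphi(y)
\]
therefore stays bounded in $Y'$. By \eqref{adc}, the polynomial curve $f(x)^{-1}e^{-\tau Z_x}e^{\tau Z_{x_1}}\varphi(y)$ grows at most like a power of $\log\tau$. So it is constant, and
\[
\varphi(e^{\tau z}y)=e^{\tau Z_x}\varphi(y)\qquad\text{for all }y\in Y.
\]
As $G'$ acts faithfully on $Y'$, the vector $Z=Z_x$ is independent of $x$. It is non-zero because $\varphi$ is injective.

Finally, $e^{\gamma(x')}\Ad(x')^{-1}Z$ is bounded for $x'\in f(G)$, hence for all $x'\in G'$. By Lemma~\ref{bounded}(2), the line $\R Z$ is an ideal. Proposition~\ref{flats}(3) completes the proof.\qed

\section{Affine straightening}\label{sec:affine}

\subsection{Preliminary lemmas}

\begin{definition}
Let $I$ be a connected normal subgroup of $G$. A quasi-isometry $f\colon G\to G'$ is \emph{$I$-affine} if there are a connected normal subgroup $I'$ of $G'$ and an isomorphism $\Phi\colon I\to I'$ such that $f(ix)\approx\Phi(i)f(x)$ for $i\in I$ and $x\in G$.
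\end{definition}

Such a map descends to a quasi-isometry $G/I\to G'/I'$. Let $\rho$ and $\rho'$ be the adjoint representations on the Lie algebras $\mf i$ and $\mf i'$, and write $\Phi$ also for its differential. The translate $f_x$ is $I$-affine with respect to
\begin{equation}\label{Dx}
\Phi_x=\rho'(f(x))^{-1}\,\Phi\,\rho(x).
\end{equation}
The translates have uniform quasi-isometry constants, so the operators $\Phi_x^{\pm1}$ are bounded. Hence every element of $\Omega(f)$ is $I$-affine, with respect to a limit of the $\Phi_x$.

\begin{lemma}\label{intertwine}
Let $f$ be $I$-affine. After replacing $f$ by an element of $\Omega(f)$, we have
\begin{equation}\label{normal}
\Phi\,\rho(G)\,\Phi^{-1}=\rho'(G').
\end{equation}
This property persists under further limits. It implies that the homomorphism $\psi=\Phi\rho\Phi^{-1}\colon G\to\rho'(G')$ satisfies $\rho'\circ f\approx\psi$.
\end{lemma}

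\begin{proof}
Let $\mf p'$ be the Lie algebra of $\rho'(G')$. The subalgebras $\Phi_x^{-1}\mf p'\Phi_x$ form a $G$-orbit in a Grassmannian of $\mf{gl}(\mf i)$. By Lemma~\ref{bounded}(2), the closure of this orbit contains a fixed point. Passing to the corresponding limit of translates, we may assume that $P=\rho(G)$ normalizes $Q=\Phi^{-1}\rho'(G')\Phi$.

The group $PQ$ is connected and solvable. Its weights on $\mf i$ are real on $P$ and on $Q$, so it is triangular. By \eqref{Dx} and the coarse surjectivity of $f$, the subgroups $P$ and $Q$ are at finite Hausdorff distance. Lemma~\ref{bounded}(1) gives $P=Q$. Now each $\Phi_x$ lies in the closed set $\rho'(G')\Phi$, and the remaining assertions follow from \eqref{Dx}.
\end{proof}

The next lemma enlarges $I$ by averaging in the center of $I'$.

\begin{lemma}\label{average}
Let $f$ be height-respecting and $I$-affine, with $f(1)=1$, and assume \eqref{normal}. Let $A,A'$ be the centers of $I,I'$, and let $\pi'\colon G'\to G'/A'$ be the projection. Let $J\supseteq I$ and $J'\supseteq I'$ be connected normal subgroups. Suppose that $\Psi\colon J\to J'/A'$ is a continuous surjective homomorphism with kernel $A$, and that
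\[
\pi'f(jx)\approx\Psi(j)\,\pi'f(x),\qquad j\in J,\ x\in G.
\]
Then there is a height-respecting quasi-isometry $F$ that is $J$-affine with respect to an isomorphism $J\to J'$ extending $\Phi$. Moreover $F\approx T\circ f$, where $T$ is a bijective Borel quasi-isometry of $G'$ that acts on each coset of $I'$ as left translation by an element of $A'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{bounded}(1), we have $\Psi=\pi'\Phi$ on $I$, and $\Psi(j)$ acts on $\mf i'$ as $\psi(j)$. Using coset representatives, first for $J$ and then for $I$, change $f$ by a bounded amount so that $f(1)=1$ and
\begin{equation}\label{exact}
\pi'f(jx)=\Psi(j)\,\pi'f(x),\qquad f(ix)=\Phi(i)f(x).
\end{equation}

Consider the maps $F=e^uf$, where $u\colon G\to\mf a'$ is $I$-invariant and $u(1)=0$. These are exactly the maps that satisfy \eqref{exact}, fix the identity, and agree with $f$ modulo $A'$. For $j\in J$, the translate $F_j$ is again such a map; the $I$-equivariance holds because $F(j)$ acts on $\mf i'$ as $\psi(j)$. If $f_j=e^{u_j}f$, then $F_j$ corresponds to
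\[
x\mapsto\Ad(f(j))^{-1}\bigl(u(jx)-u(j)\bigr)+u_j(x).
\]
So $J$ acts on the functions $u$ by affine maps that are continuous for pointwise convergence.

The translates $f_j$ are uniformly coarsely Lipschitz. Hence, for some $R$, all the functions $u=u_j$ satisfy
\begin{equation}\label{lip}
|\Ad(f(x))^{-1}(u(xg)-u(x))|\le R,\qquad x\in G,\ d(1,g)\le1.
\end{equation}
This condition is closed and convex, and together with $u(1)=0$ it bounds $u(x)$ for each $x$. So the closed convex hull of the $u_j$ is compact. It is invariant under the solvable group $J$, and therefore it contains a fixed point $u$.

The map $F=e^uf$ is coarsely Lipschitz by \eqref{lip}, and $F(jx)=F(j)F(x)$. Thus $F|_J$ is a homomorphism that extends $\Phi$ and lifts $\Psi$, so it is a bijection onto $J'$. It is locally bounded, and its limit values at the identity form a compact subgroup of $G'$. Hence it is continuous.

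Choose a Borel map $s\colon G'/I'\to G$, with countably many values, such that $f(s(\xi))I'\approx\xi$. Put
\[
T(x')=e^{u(s(I'x'))}x'.
\]
Since $u$ is $I$-invariant and $I'$ centralizes $A'$, the bound \eqref{lip} gives $T\approx F\circ f^{-1}$. So $T$ is coarsely Lipschitz. Its inverse is obtained from $-u$, which also satisfies \eqref{lip}. Therefore $T$ and $F$ are quasi-isometries, and $F$ is height-respecting by Remark~\ref{stable}.
\end{proof}

Given $I$, let $\hat I$ be the preimage in $G$ of the hypercenter of $G/I$. By Proposition~\ref{flats}(2), a height-respecting $I$-affine map descends to a quasi-isometry $G/\hat I\to G'/\hat I'$.

\begin{lemma}\label{centralizer}
Let $G,G'$ have trivial center, and let $f$ be height-respecting and $I$-affine. Let $K$ be the centralizer of $I$ in $\hat I$, and define $K'$ likewise. Then $f$ is $IK$-affine, with respect to an isomorphism $IK\to I'K'$ that extends $\Phi$.
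\end{lemma}

\begin{proof}
Let $\mf a$ be the center of $\mf i$. The Lie algebra of $\hat I$ is contained in $\mf i+\mf c$. So the ideal $\mf k$ is the sum of $\mf k_0=\mf k\cap\mf c$ and of weight spaces contained in $\mf a$. For $\alpha\ne0$ we have $[\mf k_0,\g_\alpha]\subseteq\mf a$, and $\mf k$ centralizes $\mf a$. By the Jacobi identity, $[\mf k_0,\mf k_0]$ centralizes $\mf v$. It therefore lies in $\mf h=0$. Thus $K$ is abelian, and so is $K'$.

For $k\in\mf k$, formula \eqref{Dx} shows that $f(e^k)$ is bounded modulo the centralizer of $I'$. It is also bounded modulo $\hat I'$. The product of the two quotient maps has kernel $K'$, and it induces a proper map on $G'/K'$. Hence
\begin{equation}\label{kprime}
f(e^k)\approx e^{k'}\qquad\text{for some }k'\in\mf k'.
\end{equation}

Let $y=e^vC$ be a flat, and let $\mathrm{pr}$ be the projection to $\mf v$ along $\mf c$. Then $e^ky=e^{s(k,y)}y$, where
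\[
s(k,y)=\Ad(e^v)\,\mathrm{pr}\,\Ad(e^{-v})k\in\mf a
\]
is linear in $k$. For $y'\in Y'$, let $E_{y'}$ be the quotient of $\mf k'$ by the stabilizer of $y'$. Let $\sigma(k)(y')\in E_{y'}$ be the class of $\Phi s(k,\varphi^{-1}y')$. As $\varphi$ is $I$-equivariant,
\[
\varphi\,e^k\varphi^{-1}(y')=e^{\sigma(k)(y')}y'.
\]
So $\sigma$ is a linear map from $\mf k$ to $\prod_{y'}E_{y'}$. This product contains $\mf k'$ diagonally, since $G'$ acts faithfully on $Y'$.

We claim that $\sigma(\mf k)\subseteq\mf k'$. Fix a finite set $U\subseteq Y'$, large enough that $\mf k'$ injects into $\prod_{y'\in U}E_{y'}$. For $y'=\varphi(y)\in U$, the distance from $e^k$ to $e^ky$ does not depend on $k$. By \eqref{kprime}, the flat $e^{\sigma(k)(y')-k'}y'$ stays in a bounded subset of $Y'$ as $k$ varies. The orbit map $E_{y'}\to Y'$ is proper, so $\sigma(k)(y')-k'$ is bounded. Thus the subspace $\sigma(\mf k)|_U$ lies within bounded distance of the subspace $\mf k'|_U$, and so it is contained in it. Enlarging $U$ proves the claim.

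By symmetry, $\varphi$ conjugates $K$ onto $K'$, and hence $IK$ onto $I'K'$. Conclude by Proposition~\ref{flats}(3).
\end{proof}

\subsection{The volume condition}

In the rest of this section $G$ and $G'$ are unimodular. Write $N_r(S)$ for the open $r$-neighborhood of $S$.

\begin{definition}
For $k>0$, a quasi-isometry $f$ satisfies $(V_k)$ if for every $\varepsilon>0$ there is $R$ such that, for all bounded sets $S$,
\[
\vol N_R(f(S))\ge(1-\varepsilon)\,k\,\vol N_1(S).
\]
\end{definition}

It is enough to test finite sets. So $(V_k)$ is preserved by bounded changes and by passing to $\Omega(f)$. It is also preserved by composing on the left with a measure-preserving bijective quasi-isometry.

If an isomorphism satisfies $(V_k)$, then its Jacobian is at least $k$. To see this, test on F\o lner sets, which exist because the groups are amenable and unimodular.

A quasi-$\kappa$-to-one quasi-isometry satisfies $(V_{1/\kappa})$. Indeed, let $S_j$ be the closed neighborhood of $f(S)$ of radius $r+5j$, where $r\geq1$ is such that $f(N_1(S))\subseteq S_0$ for every $S$. The sets $\partial_2S_j$, for $1\le j\le n$, are disjoint and lie in $S_{n+1}$. Averaging the defining inequality over these $j$ gives $\vol N_1(S)\le(\kappa+R/n)\vol S_{n+1}$.

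We fix Haar measures on $H$ and $H'$, and give $G/H$ and $G'/H'$ the quotient measures. A bar denotes the induced map between these quotients.

\begin{lemma}\label{start}
Assume that $H$ is abelian and that $f\colon G\to G'$ is a height-respecting quasi-isometry satisfying $(V_k)$. Then $H'$ is abelian. Moreover, there is a height-respecting quasi-isometry $F$ that is $H$-affine with respect to an isomorphism $L\colon H\to H'$, and such that $\bar F$ satisfies $(V_{k/|\det L|})$.
\end{lemma}

\begin{proof}
By Proposition~\ref{flats}(2), we may assume that $f$ is Borel, that $f(1)=1$, and that $f(Hx)\subseteq H'f(x)$ for all $x$. The restriction $H\to H'$ is a coarse equivalence, hence a quasi-isometry for the intrinsic distances. A simply connected nilpotent group that is quasi-isometric to $\R^d$ is isomorphic to it \cite{Pansu}. We identify $H$ and $H'$ with $\R^d$.

A blow-down of $f|_H$ is a bi-Lipschitz map of $\R^d$. By Rademacher's theorem it has an invertible derivative $L$ at some point. So there are $h_n\in H$ and cubes $Q_n=[-r_n,r_n]^d$, with $r_n\to\infty$, such that the translates $f_n=f_{h_n}$ satisfy
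\begin{equation}\label{linear}
\sup_{h\in2Q_n}|f_n(h)-Lh|=o(r_n).
\end{equation}
All translates by elements of $H$ induce the same map $\bar f$.

Let $S\subseteq G$ be finite, with image $\bar S$ in $G/H$. Each fiber of $N_1(Q_nS)$ over $N_1(\bar S)$ contains a translate of $Q_n$. The set $N_R(f_n(Q_nS))$ is contained in $f_n(Q_n)M$, where $M$ is a bounded set, independent of $n$, that projects into $N_R(\bar f(\bar S))$. By \eqref{linear}, each of its fibers has measure at most $(1+o(1))|\det L|\vol Q_n$. Apply $(V_k)$ to $f_n$ and $Q_nS$, divide by $\vol Q_n$, and let $n\to\infty$. This shows that $\bar f$ satisfies $(V_{k/|\det L|})$.

For $b\in H$ write $f_b=e^{u_b}f$, with $u_b\colon G\to\mf h'$. These functions vanish at the identity and satisfy \eqref{lip} uniformly. Let $u$ be a pointwise limit, along an ultrafilter, of their averages over $b\in h_n+Q_n$. Put $F=e^uf$. This map is coarsely Lipschitz, and $\bar F=\bar f$. For $h\in H$ we have
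\[
f_b(hx)=f_b(h)\,f_{b+h}(x).
\]
By \eqref{linear} and telescoping, the average of $f_b(h)=f(b+h)-f(b)$ tends to $Lh$. Since the cubes form a F\o lner sequence, we obtain $F(hx)=L(h)F(x)$.

The operators $\Ad(F(x))^{-1}L\Ad(x)|_{\mf h}$ are bounded, as $F$ is coarsely Lipschitz. Their determinant is $\det L$, as the groups act unipotently on their hypercenters. So their inverses are bounded too. Since $\bar F$ is a quasi-isometry, it follows that $F$ is one. It is height-respecting by Remark~\ref{stable}.
\end{proof}

\subsection{Proof of the theorems}\label{sec:proof}

\begin{prop}\label{straight}
Let $G,G'$ be unimodular triangulable groups, with $H$ abelian. If a quasi-isometry $G\to G'$ satisfies $(V_k)$, then there is an isomorphism $G\to G'$ with Jacobian at least $k$.
\end{prop}

\begin{proof}
Call a connected normal subgroup $I\supseteq H$ \emph{good} if there is a height-respecting $I$-affine quasi-isometry $f$ such that $\Phi(H)=H'$ and $\bar f$ satisfies $(V_{k/|\det\Phi|_{\mf h}|})$. By Theorem~\ref{height} and Lemma~\ref{start}, the subgroup $H$ is good.

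The requirement on $\bar f$ is preserved by passing to $\Omega(f)$, because the $\Phi_x$ all have the same determinant on $\mf h$. It is also preserved by Lemma~\ref{average}, applied to any subgroup containing $H$. Indeed, there $\Phi|_{\mf h}$ is unchanged, and $T$ induces a bijective quasi-isometry of $G'/H'$ that preserves Haar measure, by Fubini's theorem.

Let $I\ne G$ be good. We shall find a larger good subgroup. Apply Lemma~\ref{centralizer} to $\bar f$ and $I/H$. Let $I_1$ be the preimage in $G$ of the resulting normal subgroup, so that $\bar f$ is $I_1/H$-affine.

Suppose first that $I_1\ne I$. Regard $f$ merely as an $H$-affine map, and pass to a limit as in Lemma~\ref{intertwine}. The map $\bar f$ remains $I_1/H$-affine. As $H$ and $H'$ are abelian, Lemma~\ref{average} applies to the pair $H\subseteq I_1$. Hence $I_1$ is good.

Suppose now that $I_1=I$. Then the centralizer of $I$ in $\hat I$ is the center $A$ of $I$, and the same holds in $G'$. Pass to a limit so that \eqref{normal} holds for $I$.

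If $\hat I=G$, then $\hat I'=G'$; in this case put $J=G$ and $J'=G'$. Otherwise apply Proposition~\ref{key} to the induced map $G/\hat I\to G'/\hat I'$, and replace $f$ by the corresponding limit. Let $J$ and $J'$ be the preimages of the two one-dimensional subgroups. In both cases $J\ne I$, and there is a surjective homomorphism $\psi_2\colon J\to J'/\hat I'$ with kernel $\hat I$ such that $f(jx)\hat I'\approx\psi_2(j)f(x)\hat I'$.

Consider the natural map and the homomorphism
\[
\pi'\colon G'\to\rho'(G')\times G'/\hat I',\qquad\Psi=(\psi,\psi_2)\colon J\to\rho'(G')\times G'/\hat I'.
\]
Their kernels are $A'$ and $A$. By Lemma~\ref{intertwine}, we have $\pi'f(jx)\approx\Psi(j)\pi'f(x)$. Taking $x=1$ and using Lemma~\ref{bounded}(1), we get $\Psi(J)\subseteq\pi'(G')$. Hence $\Psi(J)\subseteq\pi'(J')=J'/A'$, and $\dim J/A\le\dim J'/A'$. The coarse inverse of $f$ gives the opposite inequality, so $\Psi(J)=J'/A'$. By Lemma~\ref{average}, the subgroup $J$ is good.

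By induction on the dimension, $G$ is good. So there is an isomorphism $\Phi\colon G\to G'$ such that $\bar\Phi$ has Jacobian at least $k/|\det\Phi|_{\mf h}|$. The Jacobian of $\Phi$ is then at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The given map satisfies $(V_{1/\kappa})$. A Borel coarse inverse is quasi-$(1/\kappa)$-to-one \cite[Section~3]{GT}, so it satisfies $(V_\kappa)$. By Lemma~\ref{start} the hypercenter of $G'$ is abelian. Applying Proposition~\ref{straight} in both directions, we find an isomorphism $G\to G'$ with Jacobian at least $1/\kappa$, and another one with Jacobian at most $1/\kappa$.

The group $\operatorname{Aut}(\g)$ is real algebraic, so it has finitely many components. Hence the image of $|\det|$ on it is trivial if all derivations are traceless, and it is $\R_{>0}$ otherwise. In the first case all isomorphisms $G\to G'$ have the same Jacobian, which must be $1/\kappa$. In the second case every positive number is the Jacobian of an isomorphism.
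\end{proof}

\begin{proof}[Proof of Theorem~\ref{bilip}]
Scaling factors multiply under composition \cite[Section~3]{GT}. A quasi-isometry between finitely generated groups is at bounded distance from a bijection if and only if it is quasi-one-to-one \cite{Whyte}, see also \cite[Section~4]{GT}. Thus $\Gamma$ and $\Gamma'$ are bi-Lipschitz equivalent if and only if there is a quasi-one-to-one quasi-isometry between their models. Apply Theorem~\ref{main} with $\kappa=1$.
\end{proof}

Consequences (i) and (ii) of the introduction follow at once. It remains to explain why models exist. A virtually polycyclic group has a finite-index subgroup that is a cocompact lattice in a simply connected solvable Lie group \cite[Theorem~4.28]{Rag}. For suitable left-invariant Riemannian metrics, this Lie group is isometric to a triangulable group $G$, its real shadow \cite{CKLNO}. The group $G$ has F\o lner sets, so it is unimodular. Each of the maps involved is quasi-$\kappa$-to-one for some $\kappa$ \cite{GT}, and we normalize $\mu$ accordingly.

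\section{Examples}\label{sec:examples}

One construction gives both examples announced in the introduction. Let $\mf n$ be the free nilpotent Lie algebra of step three on $V=\R^2$. We write
\[
\mf n=V\oplus\R\zeta\oplus V_3,\qquad\zeta=[e_1,e_2],
\]
and identify $V_3$ with $V$ through $v\mapsto[\zeta,v]$. Fix $\lambda>0$ and an invertible $2\times2$ matrix $S$ of trace zero. Let $\g=\mf n\rtimes\R a$, where $[a,\zeta]=0$ and, on $V\oplus V_3$,
\[
\ad a=\begin{pmatrix}\lambda S&0\\S&\lambda S\end{pmatrix},\qquad\ad\zeta=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Here $\ad a$ is the sum of two commuting derivations of $\mf n$. One is induced by $\lambda S$. The other, $\delta$, sends $v\in V$ to $[\zeta,Sv]$ and kills $[\mf n,\mf n]$. The Lie algebra $\g$ is six-dimensional and unimodular, and it has trivial center. Let $G$ be its simply connected group.

\begin{lemma}\label{det}
Every automorphism of $\g$ has determinant $\pm1$.
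\end{lemma}

\begin{proof}
The span of $a$ and $\zeta$ is a Cartan subalgebra. Cartan subalgebras of a solvable Lie algebra are conjugate under inner automorphisms, and these have determinant one. So we may assume that the automorphism $\theta$ preserves this span. It then preserves $V\oplus V_3$ as well. With $\Delta=\det M$, it has the form
\[
\theta a=\epsilon a+\nu\zeta,\qquad\theta\zeta=\Delta\zeta,\qquad\theta|_{V\oplus V_3}=\begin{pmatrix}M&0\\N&\Delta M\end{pmatrix}.
\]
The diagonal blocks of the relation $\theta\ad a=(\epsilon\ad a+\nu\ad\zeta)\theta$ give $MS=\epsilon SM$, so $\epsilon=\pm1$. The lower left block, multiplied on the right by $M^{-1}$, gives
\[
\epsilon\lambda\,[NM^{-1},S]+\epsilon(\Delta-1)S=\nu\cdot1.
\]
Multiply by $S$ and take traces. Since $\operatorname{tr}S^2=-2\det S\ne0$, we get $\Delta=1$. Therefore $\det\theta=\epsilon\Delta^5=\pm1$.
\end{proof}

For the first example take
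\[
S=\begin{pmatrix}1&2\\2&-1\end{pmatrix},\qquad B=\begin{pmatrix}2&1\\1&1\end{pmatrix},
\]
and choose $\lambda$ so that $e^{\lambda S}=B$. Then $G$ is triangulable, with trivial hypercenter and exponential growth. On $V\oplus V_3$ the automorphism $e^{\ad a}$ equals $\left(\begin{smallmatrix}B&0\\SB&B\end{smallmatrix}\right)$, which is an integer matrix of determinant one. In the basis $e_1,e_2,\zeta,[\zeta,e_1],[\zeta,e_2]$, the set $\Lambda=\exp(12\,\Z^5)$ is a subgroup, by the Baker--Campbell--Hausdorff formula. It is invariant under $e^{\ad a}$. So $\Gamma=\Lambda\rtimes\Z$ is a lattice in $G$, and it is polycyclic of Hirsch length six.

By Lemma~\ref{det} and Theorem~\ref{bilip}, two finite-index subgroups of $\Gamma$ are bi-Lipschitz equivalent only if they have the same index. Likewise, $\Gamma$ is not bi-Lipschitz equivalent to its product with a non-trivial finite group.

For the second example take $\lambda=1$ and let $S$ be the rotation by a right angle. Now $G$ is solvable and unimodular, but it is not triangulable. Lemma~\ref{det} gives $\Sc_{\rm Aut}(G)=\{1\}$.

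Give $\mf n$ a scalar product that is invariant under the rotation group generated by $S$. The resulting left-invariant metric on $G$ is
\[
|e^{-t\delta}(n^{-1}dn)|^2+dt^2.
\]
It is also left-invariant for the nilpotent group $G_0$ with Lie algebra $\mf n\rtimes_\delta\R a$. That Lie algebra is graded by giving $V,\zeta,V_3,a$ the degrees $1,2,3,2$. So $G_0$ has automorphisms with arbitrary positive Jacobian, and
\[
\Sc(G)=\Sc(G_0)=\R_{>0}\ne\Sc_{\rm Aut}(G).
\]
This answers the solvable case of \cite[Question~7.4]{GT} in the negative.

\end{document}
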